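\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathrm N}
\newcommand{\St}[1]{\ensuremath{(\mathrm S_{#1})}}
\newcommand{\dto}{\xrightarrow{\mathrm d}}

\title{Student's law with three degrees of freedom characterizes the normal distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t_n$ be Student's statistic for $n$ independent observations from an
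arbitrary law on the line. We prove that $t_4$ has Student's distribution
only if that law is centered normal. This settles the question whether
exactness of the $t$-test at finitely many sample sizes can characterize
normality. The same conclusion holds if the test is exact at two sizes
$n$ and $n+2$, for any $n\ge2$, or on any infinite set of sizes.
No moment, symmetry or density assumption is made.
Size four is exceptional: for $n=3$ and every $n\ge6$, finitely many
expectations of bounded functions of $t_n$ never suffice.
Whether the whole law of $t_n$ suffices for a single $n\notin\{2,4\}$
remains open. The proof mixes quadratic tilts over their scale and
exhibits one expectation as the integral of a squared fourth cumulant.
\end{abstract}

\section{Introduction}
Consider independent copies $X_1,X_2,\ldots$ of a real random variable $X$,
and write
\[
 S_n=\sum_{i=1}^nX_i,\qquad V_n^2=\sum_{i=1}^nX_i^2,\qquad T_n=S_n/V_n,
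\]
with $T_n=0$ on $\{V_n=0\}$. For $n\ge2$, Student's statistic is
$t_n=T_n\{(n-1)/(n-T_n^2)\}^{1/2}$. When $X$ is centered normal,
$t_n$ has Student's law with $n-1$ degrees of freedom.
Our subject is the converse: can the $t$-test be exact for another parent law?

Converse questions of this kind go back to \citet{Mauldon1956}.
For $n=2$ there are other parents. Indeed, $t_2^2$ is unchanged when $X$ is
replaced by $1/X$, and \citet{Laha1958} gave a further example.
\citet{Bondesson1983} obtained normality from Student's law at infinitely
many sample sizes. For a general infinite set of sizes, his theorem assumes
that $X$ has moments of all orders.\footnote{This description of Bondesson's
theorem is from memory. None of our proofs uses it.}
We know of no earlier converse that needs only finitely many sample sizes.

At a fixed sample size, characterizations are known for vector statistics.
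For $n\ge3$, uniformity of $(X_1,\ldots,X_n)/V_n$ on the sphere forces
normality \citep{Letac1981}. See \citet{ZL1964} for the vector of
studentized residuals. The law of $t_n$ records only one linear projection
of the direction $(X_1,\ldots,X_n)/V_n$.

The asymptotic problem is well understood.
\citet{GGM1997} showed that $T_n\dto\N(0,1)$ exactly when $X$ is centered
and attracted to the normal law.
\citet{LLSSX2026} recently treated all independent triangular arrays.
The core of their work is a rigidity theorem: an exactly normal limiting
ratio leaves no room for a non-Gaussian component.
They tilt by $e^{sS_n-\lambda V_n^2}$, which keeps the coordinates independent,
and integrate over the scale of the tilt so that only the ratio remains.
The prescribed law of the ratio then forces a defect of fixed sign to vanish.

Our argument has a similar form at a fixed sample size.
Li et al.\ find their defect in the far tails of the ratio.
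Here $|T_n|\le\sqrt n$, and a polynomial takes the place of the tails. Put
\begin{equation}\label{eq:pM}
 p(x)=x^8-7x^6+15x^4-10x^2+1,\qquad M(\lambda)=\E e^{-\lambda X^2}.
\end{equation}
We show that every symmetric $X$ without an atom at zero satisfies
\begin{equation}\label{eq:square}
 \E p(T_4)=16\int_0^\infty\lambda^3
   \bigl\{M(\lambda)M''(\lambda)-3M'(\lambda)^2\bigr\}^2\,d\lambda.
\end{equation}
Student's law forces symmetry and makes the left-hand side zero.
The resulting differential equation, familiar from the gamma
characterization of \citet{Lukacs1955}, identifies $X$.
A different square handles the sizes $n$ and $n+2$.
Identity \eqref{eq:square} exists because a Gegenbauer polynomial vanishes
at the angle between a diagonal and an axis of the four-dimensional cube.
A $p$-adic argument rules out this coincidence for $n=3$ and all $n\ge6$.

Two of our tools are known. Moments of self-normalized sums have often been
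written through $M$; see \citet{GGM1997} and \citet{AT2007}.
The symmetry criterion in Lemma~\ref{lem:sym} appears in \citet{Jonsson2010}.
We include the short proofs.

\textbf{Notation} The variables $Z,Z_1,Z_2,\ldots$ are independent standard
normal, with density $\varphi$. ``Centered normal'' means $\N(0,\sigma^2)$
with $\sigma>0$. Convergence in law is written $\dto$.
Constants $C$ do not depend on $n$ or $\lambda$.

\section{Main results}
For $n\ge2$, we say that $X$ satisfies \St{n} if
\[
 T_n^2/n\sim\operatorname{Beta}\bigl(\tfrac12,\tfrac{n-1}2\bigr).
\]
This says that $|t_n|$ has its normal-theory law, so that the two-sided
$t$-test is exact at every level. It holds whenever $t_n$ has Student's law.
It implies $\P(T_n=0)=0$, and hence $\P(X=0)=0$.

Our main theorem says that the single sample size four determines the parent.

\begin{theorem}\label{thm:four}
A random variable $X$ satisfies \St{4} if and only if it is centered normal.
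In fact, with $p$ as in \eqref{eq:pM}, $X$ is centered normal as soon as
\begin{equation}\label{eq:two-moments}
 \P(X=0)=0,\qquad \E T_4^2=1,\qquad \E p(T_4)=0.
\end{equation}
\end{theorem}

Other sample sizes give the same conclusion in combination.

\begin{theorem}\label{thm:sets}
Each of the following conditions implies that $X$ is centered normal.
\begin{enumerate}
\item[(a)] \St{n} and \St{n+2} hold for some $n\ge2$.
\item[(b)] \St{n} holds for infinitely many $n$.
\end{enumerate}
\end{theorem}

The defects behind Theorem~\ref{thm:four} are nonnegative, so different
populations cannot offset one another. An infinite spherically symmetric
sequence is a scale mixture of i.i.d.\ normal sequences \citep{Kingman1972}.
For exchangeable sequences, the law of one statistic can replace spherical
symmetry.

\begin{corollary}\label{cor:exch}
Let $(X_i)_{i\ge1}$ be an infinite exchangeable sequence with
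$T_4^2/4\sim\operatorname{Beta}(\frac12,\frac32)$.
Then $(X_i)_{i\ge1}$ has the law of $(\sigma Z_i)_{i\ge1}$ for a positive
random variable $\sigma$ independent of $(Z_i)_{i\ge1}$.
\end{corollary}

The characterization is also stable under median normalization.

\begin{corollary}\label{cor:stable}
For $j\ge1$, let $T^{(j)}$ be the self-normalized sum of four independent
copies of $X^{(j)}$. Let $b_j$ be a median of $|X^{(j)}|$, and let $b$ be
the median of $|Z|$. Then
$(T^{(j)})^2/4\dto\operatorname{Beta}(\frac12,\frac32)$ if and only if
$b_j>0$ for large $j$ and $X^{(j)}/b_j\dto Z/b$.
\end{corollary}

We do not decide whether \St{n} alone characterizes normality when
$n\notin\{2,4\}$. The last theorem shows, except at $n=5$, that no criterion
like \eqref{eq:two-moments} exists for these sizes. It also shows that
changes of scale are the only first-order deformations of the normal law
that preserve \St{n}.

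\begin{theorem}\label{thm:other}
Let $n=3$ or $n\ge6$.
\begin{enumerate}
\item[(a)] For any bounded Borel functions $F_1,\ldots,F_r$ on
$[-\sqrt n,\sqrt n]$, there is a nonnormal parent for which every
$\E F_i(T_n)$ takes its normal-theory value.
\item[(b)] Let $\E|h(Z)|<\infty$. Suppose that densities $f_\varepsilon$
satisfy \St{n} and that $f_\varepsilon=(1+\varepsilon h)\varphi+o(\varepsilon)$
in $L^1(\R)$ along a sequence $\varepsilon\downarrow0$.
Then $h(x)=c(x^2-1)$ almost everywhere for some constant $c$.
\end{enumerate}
\end{theorem}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:four}}
For $\lambda>0$, let $\E_\lambda$ denote expectation under the law with
density $M(\lambda)^{-n}e^{-\lambda V_n^2}$ relative to $\P$.
Under this law $X_1,\ldots,X_n$ are still i.i.d., and they have finite
moments of all orders. Put
\[
 m_j(\lambda)=\E_\lambda X_1^{2j}=(-1)^jM^{(j)}(\lambda)/M(\lambda).
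\]
Mixing over $\lambda$ removes the scale of the sample.

\begin{lemma}\label{lem:mix}
Suppose that $\P(X=0)=0$. If $H$ is a homogeneous polynomial of degree
$2k\ge2$ on $\R^n$, then
\begin{equation}\label{eq:mix}
 \E\frac{H(X_1,\ldots,X_n)}{V_n^{2k}}
 =\frac1{(k-1)!}\int_0^\infty\lambda^{k-1}M(\lambda)^n\,
     \E_\lambda H(X_1,\ldots,X_n)\,d\lambda,
\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{proof}
Almost surely,
$(k-1)!\,V_n^{-2k}=\int_0^\infty\lambda^{k-1}e^{-\lambda V_n^2}d\lambda$.
Fubini's theorem applies because $|H|/V_n^{2k}$ is bounded.
\end{proof}

The first defect detects asymmetry.

\begin{lemma}\label{lem:sym}
Suppose that $\P(X=0)=0$ and $n\ge2$. Then $\E T_n^2\ge1$, with equality
if and only if $X$ is symmetric. In particular, \St{n} implies symmetry.
\end{lemma}

\begin{proof}
Taking $H=x_1x_2$ in \eqref{eq:mix} gives
\[
 \E T_n^2=1+n(n-1)\int_0^\infty
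   M(\lambda)^{n-2}\bigl(\E Xe^{-\lambda X^2}\bigr)^2\,d\lambda.
\]
By continuity, the integral vanishes if and only if
$\E Xe^{-\lambda X^2}=0$ for all $\lambda>0$.
This is true for symmetric $X$.
Conversely, if it is true, the two finite measures
\[
 B\longmapsto\E\bigl[|X|e^{-X^2};\ X^2\in B,\ \pm X>0\bigr]
\]
on $(0,\infty)$ have the same Laplace transform.
They therefore coincide, and $X$ is symmetric.
Finally, \St{n} gives $\E T_n^2=1$.
\end{proof}

For symmetric parents, the second defect detects nonnormality.

\begin{proposition}\label{prop:square}
Suppose that $X$ is symmetric and $\P(X=0)=0$. Then \eqref{eq:square} holds.
Consequently $\E p(T_4)\ge0$, with equality if and only if $X$ is centered normal.
\end{proposition}

\begin{proof}
Fix $x\in\R^4\setminus\{0\}$, and put $y_i=x_i^2$ and $Q=\sum_iy_i$.
Let $A=\sum_i\epsilon_ix_i$, where the $\epsilon_i$ are independent uniform
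signs. Then
\[
 H(x):=Q^4\,\E p\bigl(A/\sqrt Q\bigr)
 =\E A^8-7Q\,\E A^6+15Q^2\,\E A^4-9Q^4,
\]
where we used $\E A^2=Q$. Each term is a symmetric homogeneous polynomial
of degree four in $y$. The coefficient of $\prod_iy_i^{j_i}$ in $\E A^{2j}$
is $(2j)!/\prod_i(2j_i)!$. This gives the following coefficients.
\[
\begin{array}{c|ccccc}
 & y_1^4 & y_1^3y_2 & y_1^2y_2^2 & y_1^2y_2y_3 & y_1y_2y_3y_4\\ \hline
 \E A^8      & 1 & 28 & 70 & 420 & 2520\\
 Q\,\E A^6   & 1 & 16 & 30 & 120 & 360\\
 Q^2\,\E A^4 & 1 & 8  & 14 & 32  & 72\\
 Q^4         & 1 & 4  & 6  & 12  & 24\\ \hline
 H           & 0 & 0  & 16 & -48 & 864
\end{array}
\]
The last three types comprise $6$, $12$ and $1$ monomials, respectively.
Independence under the tilt yields
\begin{equation}\label{eq:tilted-square}
 \E_\lambda H(X_1,\ldots,X_4)
 =96m_2^2-576m_2m_1^2+864m_1^4=96(m_2-3m_1^2)^2.
\end{equation}
Since $X$ is symmetric, $\E p(T_4)=\E[H(X_1,\ldots,X_4)/V_4^8]$.
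Also $M^2(m_2-3m_1^2)=MM''-3M'^2$.
Inserting \eqref{eq:tilted-square} into \eqref{eq:mix}, with $n=k=4$,
proves \eqref{eq:square}.

The integrand in \eqref{eq:square} is continuous, and
\[
 (M^{-2})''=-2M^{-4}(MM''-3M'^2).
\]
Thus $\E p(T_4)=0$ if and only if $M^{-2}$ is affine on $(0,\infty)$.
The function $M$ decreases strictly from $M(0+)=1$, so this means that
\begin{equation}\label{eq:normal-M}
 M(\lambda)=(1+2\sigma^2\lambda)^{-1/2}\qquad\text{for some }\sigma>0.
\end{equation}
Equation \eqref{eq:normal-M} says that $X^2$ has the law of $\sigma^2Z^2$.
For symmetric $X$, this is the same as $X\sim\N(0,\sigma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Under \eqref{eq:two-moments}, Lemma~\ref{lem:sym} gives symmetry, and
Proposition~\ref{prop:square} then gives normality.
A centered normal variable satisfies \St{4}, and it satisfies
\eqref{eq:two-moments} by the same two results.
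The expectations in \eqref{eq:two-moments} depend only on the law of $T_4^2$.
Hence \St{4} implies \eqref{eq:two-moments}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sets}}
Part (b) rests on the following induction step, which is proved in
Section~\ref{sec:step}.

\begin{proposition}\label{prop:step}
Suppose that \St{n} holds for infinitely many $n$. Let $k\ge2$, and assume that
$\E X^{2j}=(2j-1)!!$ for $1\le j<k$. Then $\E X^{2k}=(2k-1)!!$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
In both parts, $X$ is symmetric and $\P(X=0)=0$.
Put $W_i=X_i^2/V_n^2$. Averaging over signs and using $\sum_iW_i=1$
gives, for $n\ge3$,
\begin{equation}\label{eq:46}
\begin{aligned}
 \E T_n^4&=1+4\tbinom n2\E W_1W_2=3-2n\,\E W_1^2,\\
 \E T_n^6&=1+12\tbinom n2\E W_1W_2+48\tbinom n3\E W_1W_2W_3.
\end{aligned}
\end{equation}

(a) Theorem~\ref{thm:four} covers $n=2$, so let $n\ge3$.
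The function $M$ is a decreasing diffeomorphism of $(0,\infty)$ onto $(0,1)$.
Define a continuous function $a$ on $(0,1)$ by
$a(M(\lambda))=\lambda m_1(\lambda)$. It does not depend on $n$.
Apply \eqref{eq:mix} to $x_1^2x_2^2$ and $x_1^2x_2^2x_3^2$, and substitute
$v=M(\lambda)$, for which $dv=-Mm_1\,d\lambda$. We obtain
\[
 \alpha_n:=\E W_1W_2=\int_0^1a(v)v^{n-1}\,dv,\qquad
 \beta_n:=2\,\E W_1W_2W_3=\int_0^1a(v)^2v^{n-1}\,dv.
\]
Therefore
\begin{equation}\label{eq:pair}
 \int_0^1\Bigl\{a(v)-\frac{1-v^2}2\Bigr\}^2v^{n-1}\,dv
 =\beta_n-\alpha_n+\alpha_{n+2}+\frac14\int_0^1(1-v^2)^2v^{n-1}\,dv.
\end{equation}
By \eqref{eq:46}, the right-hand side is determined by $\E T_n^4$,
$\E T_n^6$ and $\E T_{n+2}^4$. It thus has the same value as for a normal
parent. That value is zero, because \eqref{eq:normal-M} gives $a(v)=(1-v^2)/2$.
Hence $-2\lambda M'/M=1-M^2$ on $(0,\infty)$.
In terms of $y=M^{-2}-1>0$, this reads $\lambda y'=y$.
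So \eqref{eq:normal-M} holds and $X$ is centered normal.

(b) If $n\ge3$ and \St{n} holds, then \eqref{eq:46} shows that $\E W_1^2$
has its normal-theory value $3/\{n(n+2)\}$.
Along these $n$, the variables $nW_1=X_1^2/(V_n^2/n)$ have mean one and
second moment at most three. If $\E X^2$ were infinite, they would tend to
zero almost surely by the strong law, contradicting uniform integrability.
We may therefore rescale so that $\E X^2=1$.
By Proposition~\ref{prop:step} and symmetry, $X$ has all the moments of $Z$.
These moments determine the law.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:exch} and~\ref{cor:stable}}

\begin{proof}[Proof of Corollary~\ref{cor:exch}]
By de Finetti's theorem, the sequence is i.i.d.\ given a random law $\mu$.
Since $\P(T_4=0)=0$, we have $\mu(\{0\})=0$ almost surely.
By Lemma~\ref{lem:sym}, $\E[T_4^2\mid\mu]\ge1$.
This variable has mean one, so $\mu$ is almost surely symmetric.
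By Proposition~\ref{prop:square}, $\E[p(T_4)\mid\mu]\ge0$.
This variable has mean zero, so $\mu$ is almost surely centered normal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
The ``if'' part is the continuous mapping theorem. For the other direction
we follow \citet{LLSSX2026} in observing that a loss of tightness at the
median scale creates an atom of the ratio at $\pm1$.

If $b_j=0$, then $\P(T^{(j)}=0)\ge1/16$. This can happen only finitely often.
Let $\xi$ be a subsequential limit in law of $X^{(j)}/b_j$ in
$[-\infty,\infty]$. Both $\{|\xi|\le1\}$ and $\{|\xi|\ge1\}$ have
probability at least $1/2$. By Skorokhod's theorem, we may assume that the
four normalized observations converge almost surely to independent copies
$\xi_1,\ldots,\xi_4$ of $\xi$. Then $|T^{(j)}|\to1$ on each of the events
\[
 \{|\xi_1|=\infty,\ |\xi_2|,|\xi_3|,|\xi_4|\le1\},\qquad
 \{|\xi_1|\ge1,\ \xi_2=\xi_3=\xi_4=0\}.
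\]
The limit law of $|T^{(j)}|$ has no atoms, so both events are null.
Hence $0<|\xi|<\infty$ almost surely, and $\xi$ satisfies \St{4}.
By Theorem~\ref{thm:four}, $\xi$ is centered normal.
Since $|\xi|$ has median one, $\xi$ has the law of $Z/b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:other}}
Write $(Z_1,\ldots,Z_n)=RU$, where $R>0$ is independent of the uniform
unit vector $U$. Put $e=n^{-1/2}(1,\ldots,1)$, so that the self-normalized
sum of the $Z_i$ is $T^*=\sqrt n\,U\cdot e$. The even orthogonal polynomials
for the law of $U_1$ are the Gegenbauer polynomials
\begin{equation}\label{eq:gegenbauer}
 G_k(x)={}_2F_1\bigl(-k,\,k+\tfrac{n-2}2;\,\tfrac{n-1}2;\,1-x^2\bigr),
 \qquad k\ge0.
\end{equation}
Here $G_k$ has degree $2k$ and $G_k(1)=1$. The Funk--Hecke formula
\citep[Chapter~9]{AAR1999} states that, for unit vectors $u$ and $w$,
\begin{equation}\label{eq:funk}
 \E[G_k(U\cdot u)\mid U\cdot w]=G_k(u\cdot w)\,G_k(U\cdot w).
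\end{equation}
Set $\gamma_k=G_k(n^{-1/2})$. Then $\gamma_0=1$. Also $\gamma_1=0$, since
$G_1(x)=(nx^2-1)/(n-1)$. The next proposition is proved in
Section~\ref{sec:nonzero}.

\begin{proposition}\label{prop:nonzero}
If $n=3$ or $n\ge6$, then $\gamma_k\ne0$ for every $k\ge2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
(a) For a symmetric parent with a density, $T_n$ is symmetric,
$\E T_n^2=1$, and the law of $T_n$ is absolutely continuous with respect to
that of $T^*$. We seek a parent of this kind. We may thus take even parts,
subtract combinations of $1$ and $x^2$, and discard redundant functions.
After this, the $F_i$ are even, linearly independent, and orthogonal to
$1$ and $x^2$ under the law of $T^*$.

Let $\mathcal H$ be the space of bounded, even, compactly supported
functions $h$ with $\E h(Z)=0$, modulo null sets. Define
\[
 \Psi(h)=\Bigl(\E\Bigl[F_i(T^*)\prod_{j=1}^n\{1+h(Z_j)\}\Bigr]\Bigr)_{i\le r}.
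\]
This is a polynomial map with $\Psi(0)=0$. We claim that its derivative at
zero maps onto $\R^r$. Otherwise, some nontrivial linear combination $F$ of
the $F_i$ satisfies $\E[F(T^*)h(Z_1)]=0$ for all $h\in\mathcal H$.
Then the even function $\E[F(T^*)\mid Z_1=z]$ is almost everywhere constant,
and hence zero. It follows that
\[
 \E R^{2j}\;\E[F(T^*)U_1^{2j}]=\E[F(T^*)Z_1^{2j}]=0\qquad(j\ge0).
\]
By \eqref{eq:funk},
\[
 0=\E[F(T^*)G_k(U_1)]=\gamma_k\,\E[F(T^*)G_k(U\cdot e)]\qquad(k\ge0).
\]
Proposition~\ref{prop:nonzero} and orthogonality to $1$ and $x^2$ show that
$F$ is orthogonal to every even polynomial. Thus $F(T^*)=0$ almost surely,
contrary to linear independence. This proves the claim.

Choose a subspace of $\mathcal H$ of dimension $r+1$ on which the derivative
is onto. The implicit function theorem gives a nonzero $h$ in it with
$\Psi(h)=0$ and $|h|<1$. The probability density $(1+h)\varphi$ has the
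required expectations. It agrees with $\varphi$ outside a compact set but
differs from $\varphi$, so it is not normal.

(b) By Lemma~\ref{lem:sym}, each $f_\varepsilon$ is even, and so is $h$.
Differentiate $\E G_k(T_n/\sqrt n)$ at $\varepsilon=0$, and then condition
on $(R,U_1)$. By \eqref{eq:funk},
\[
 0=\E[h(Z_1)G_k(U\cdot e)]=\gamma_k\,\E[g(U_1)G_k(U_1)],
 \qquad g(u):=\E h(Ru).
\]
The integrable even function $g$ is thus orthogonal to every $G_k$ with
$k\ne1$. Hence $g(u)=c(nu^2-1)=c\,\E(R^2u^2-1)$ for almost every $u\in(0,1)$.
With $h_0(x)=h(x)-c(x^2-1)$, this gives
\[
 \int_0^\infty h_0(x)x^{n-1}e^{-x^2/(2u^2)}\,dx=0
 \qquad\text{for almost every }u\in(0,1).
\]
Uniqueness of Laplace transforms yields $h_0=0$ almost everywhere.
\end{proof}

\section{Proof of Proposition~\ref{prop:step}}\label{sec:step}
By Lemma~\ref{lem:sym}, $X$ is symmetric. In this section $k$ is fixed,
and $n$ tends to infinity through the sizes at which \St{n} holds.

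\medskip\noindent\textbf{Step 1.} We first choose a test polynomial.
For $x\in\R^n$, write $s=\sum_ix_i$. The Laplacian satisfies
\[
 \Delta(s^a|x|^{2j})=na(a-1)s^{a-2}|x|^{2j}+2j(2j+n-2+2a)s^a|x|^{2j-2}.
\]
Therefore $H_n(x)=\sum_{j=0}^kc_{n,j}s^{2k-2j}|x|^{2j}$ is harmonic when
\begin{equation}\label{eq:harmonic}
 c_{n,0}=1,\qquad
 c_{n,j}=-\frac{n(2k-2j+2)(2k-2j+1)}{2j(n+4k-2j-2)}\,c_{n,j-1}.
\end{equation}
The ratio $H_n(X_1,\ldots,X_n)/V_n^{2k}$ is a polynomial in $T_n^2$.
For a normal parent, its expectation is the spherical mean of $H_n$,
which is $H_n(0)=0$. So \St{n} and Lemma~\ref{lem:mix} give
\begin{equation}\label{eq:zero}
 \int_0^\infty\lambda^{k-1}M(\lambda)^n\,\E_\lambda H_n\,d\lambda=0.
\end{equation}

By \eqref{eq:harmonic}, $c_{n,j}\to(-1)^j\binom{2k}{2j}(2j-1)!!$.
In particular, the coefficients of the monomials of $H_n$ are bounded
uniformly in $n$. The coefficient of $x_1^{2k}$ is
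\[
 d_n=\sum_{j=0}^kc_{n,j}\longrightarrow
 d=\sum_{j=0}^k(-1)^j\binom{2k}{2j}(2j-1)!!.
\]
Let $q$ be a prime factor of $2k-1$. It divides $\binom{2k}{2j}$ when
$2\le2j<q$, and it divides $(2j-1)!!$ when $2j>q$.
Hence $d\equiv1\pmod q$, and $d\ne0$.

\medskip\noindent\textbf{Step 2.} Next we expand the tilted expectation.
Let $\kappa_r(\lambda)$ be the $r$th cumulant of $X_1$ under the tilt,
and put $D_r=\sum_i\partial_i^r$. Independence and the relation between
moments and cumulants give
\[
 \E_\lambda H_n=\Bigl[\exp\Bigl\{\sum_{r\ge1}\frac{\kappa_r(\lambda)}{r!}D_r\Bigr\}H_n\Bigr](0),
\]
where only terms of total order $2k$ contribute.
Odd cumulants vanish, and $D_2H_n=0$. Consequently,
\begin{equation}\label{eq:cumulant}
 \E_\lambda H_n=nd_n\kappa_{2k}(\lambda)
 +\sum_{l\ge2}\frac1{l!}
  \sum_{\substack{j_1+\cdots+j_l=k\\ j_1,\ldots,j_l\ge2}}
  \Bigl\{\prod_{i=1}^l\frac{\kappa_{2j_i}(\lambda)}{(2j_i)!}\Bigr\}
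  D_{2j_1}\cdots D_{2j_l}H_n.
\end{equation}
Each $D_{2j_1}\cdots D_{2j_l}H_n$ is a constant of modulus at most $Cn^l$,
and each $j_i$ in the sum is at most $k-2$.

We have $m_j'=m_jm_1-m_{j+1}\in[-m_{j+1},0]$. Also
$m_j(\lambda)\uparrow\E X^{2j}\le\infty$ as $\lambda\downarrow0$.
Thus $m_j$ is bounded for $j\le k-1$ and Lipschitz on $[0,\infty)$ for
$j\le k-2$. For $2\le j\le k-2$, it follows that $\kappa_{2j}$ is Lipschitz.
It vanishes at zero by hypothesis, so $|\kappa_{2j}(\lambda)|\le C\lambda$.
Now \eqref{eq:cumulant} gives
\begin{equation}\label{eq:remainder}
 \bigl|\E_\lambda H_n-nd_n\kappa_{2k}(\lambda)\bigr|\le C(1+n\lambda)^k.
\end{equation}

\medskip\noindent\textbf{Step 3.} Finally we pass to the limit.
Since $|H_n(x)|\le Cn^k|x|^{2k}$, the part of \eqref{eq:zero} with
$\lambda>1$ has modulus at most
\[
 Cn^k\,\E\int_{V_n^2}^\infty w^{k-1}e^{-w}\,dw\le Cn^kM(1/2)^n,
\]
which is exponentially small. In the other part, put $\lambda=u/n$.
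Jensen's inequality gives $M(u/n)^n\le M(1)^u$ for $u\le n$,
and $M(u/n)^n\to e^{-u}$ because $\E X^2=1$.
Multiply \eqref{eq:zero} by $n^{k-1}$, and use \eqref{eq:remainder}
and $d_n\to d\ne0$. The result is
\[
 \int_0^nu^{k-1}M(u/n)^n\kappa_{2k}(u/n)\,du\longrightarrow0.
\]
The difference $m_k-\kappa_{2k}$ is a polynomial in $m_1,\ldots,m_{k-1}$.
It is bounded, and by hypothesis it tends to $(2k-1)!!$ as
$\lambda\downarrow0$. Therefore
\[
 \int_0^nu^{k-1}M(u/n)^nm_k(u/n)\,du\longrightarrow(k-1)!\,(2k-1)!!.
\]
Fatou's lemma shows that $\E X^{2k}<\infty$.
Dominated convergence then identifies the same limit as
$(k-1)!\,\E X^{2k}$. \qed

\begin{remark}
Formula \eqref{eq:cumulant} explains \eqref{eq:square}.
For $n=k=4$, recursion \eqref{eq:harmonic} produces the coefficients of $p$,
and $p(2\cos\theta)=\sin9\theta/\sin\theta$.
Taking $\theta=\pi/3$ gives $d_4=p(1)=0$.
The term in $\kappa_8$ drops out, and only a multiple of $\kappa_4^2$ is left.
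\end{remark}

\section{Proof of Proposition~\ref{prop:nonzero}}\label{sec:nonzero}
In this section $p$ denotes a prime and $v_p$ the $p$-adic valuation.
Put $m=n-1$, $y_0=m/(m+1)$ and $l=k-2\ge0$. By \eqref{eq:gegenbauer},
$\gamma_k=F(y_0)$, where $F={}_2F_1(a,b;c;\cdot)$ has parameters
$a=-k$, $b=k+(m-1)/2$ and $c=m/2$. In the hypergeometric equation
\[
 y(1-y)F''+\{c-(a+b+1)y\}F'-abF=0,
\]
the coefficient of $F'$ vanishes at $y_0$. So $\gamma_k$ is a nonzero
multiple of $F''(y_0)$, and hence of
\[
 \Sigma={}_2F_1(a+2,b+2;c+2;y_0)=\sum_{j=0}^lh_j,\qquad
 h_j=\binom lj\Bigl(\frac{-m}{m+1}\Bigr)^j
      \prod_{i=2}^{j+1}\frac{2l+m+3+2i}{m+2i}.
\]
As $h_0=1$, it suffices to find a prime $p$ with $v_p(h_j)>0$ for all $j\ge1$.

We use two bounds for the product $\Pi$ of $j\ge1$ positive integers in an
arithmetic progression whose difference is prime to $p$.
If $K$ is the largest valuation of a factor, then
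\begin{equation}\label{eq:progression}
 v_p(j!)\le v_p(\Pi)\le v_p((j-1)!)+K.
\end{equation}
The lower bound follows by counting multiples of each power of $p$.
For the upper bound, let the maximum occur at position $i_0$.
The factor at position $i\ne i_0$ then has valuation at most $v_p(i-i_0)$.

\medskip\noindent\textbf{Step 1.} Let $p$ be an odd prime factor of $m$,
and put $q=p^{v_p(m)}$. By \eqref{eq:progression},
\begin{equation}\label{eq:odd-valuation}
 v_p(h_j)\ge j\,v_p(m)-\max_{2\le i\le j+1}v_p(m+2i).
\end{equation}
Thus $\Sigma\ne0$ unless $q^{i-1}$ divides $m+2i$ for some $i\ge2$.
Such an $i$ is a multiple of $q$, and $q^{i-1}-2i$ increases with $i$. Hence
\begin{equation}\label{eq:odd-criterion}
 q^{q-1}>m+2q\quad\Longrightarrow\quad\Sigma\ne0.
\end{equation}

\medskip\noindent\textbf{Step 2.} Write $m=2^\nu m'$ with $m'$ odd.
Suppose that $\nu\ge3$, and put $r=2^{\nu-2}$, so that $m/2=2rm'$.
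Apply the upper bound in \eqref{eq:progression} to $\prod_i(m/2+i)$.
Since $v_2((j-1)!)\le j-1$, we get
\[
 v_2(h_j)\ge j(\nu-2)+1-\max_{2\le i\le j+1}v_2(2rm'+i).
\]
Thus $\Sigma\ne0$ unless $2r^{i-1}$ divides $2rm'+i$ for some $i\ge2$.
Such an $i$ is a multiple of $2r$, and $2r^{i-1}-i$ increases with $i$. Hence
\begin{equation}\label{eq:even-criterion}
 r^{2r-2}>m'+1\quad\Longrightarrow\quad\Sigma\ne0.
\end{equation}

\medskip\noindent\textbf{Step 3.} Let $n\ge6$, so that $m\ge5$.
Let $q$ be the largest prime power dividing $m'$, with $q=1$ if $m'=1$.
Then $m'$ is a product of distinct odd integers in $[3,q]$, so
$m'\le q^{(q-1)/2}$.

If $2^\nu>4q$, then $\nu\ge3$ and $q\le r-1$.
Hence $m'\le r^{(r-2)/2}$, and \eqref{eq:even-criterion} applies.
If $2^\nu\le4q$ and $q\ge5$, then
\[
 m+2q\le4q^{(q+1)/2}+2q<q^{(q+3)/2}\le q^{q-1},
\]
and \eqref{eq:odd-criterion} applies.

The remaining values are $m=6,12,24$. For these take $p=3$.
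The divisibility $3^{i-1}\mid m+2i$ with $i\ge2$ occurs only for
$m=12$ and $i=3$, so Step~1 settles $m=6$ and $m=24$.
For $m=12$, \eqref{eq:odd-valuation} gives $v_3(h_j)>0$ for $j=1$ and for
$j\ge3$. Moreover,
\[
 h_2=\binom l2\frac{(2l+19)(2l+21)}{338}
\]
is congruent to $1$ modulo $3$ if $l\equiv2\pmod3$, and to $0$ otherwise.
In either case $\Sigma\equiv1+h_2\not\equiv0\pmod3$.

\medskip\noindent\textbf{Step 4.} Let $n=3$. Now $G_k$ is the Legendre
polynomial $P_{2k}$. The assertion is a special case of Stieltjes's conjecture
on common zeros of Legendre polynomials, and we claim no novelty for it.
Evaluate
\[
 P_{2k}(x)=\sum_{j=0}^k\binom{2k}{2j}\binom{2j}jx^{2k-2j}
            \Bigl(\frac{x^2-1}4\Bigr)^j
\]
at $x^2=1/3$, and divide by the last term. This shows that $\gamma_k$ is a
nonzero multiple of $\sum_{i=0}^ka_i$, where
\[
 a_i=\frac{(-2)^i\{k(k-1)\cdots(k-i+1)\}^2}{(2i)!}.
\]
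Since $v_2((2i)!)=i+v_2(i!)$, we have
$v_2(a_i)\ge v_2(k(k-1)\cdots(k-i+1))$.
If $k$ is even, then $v_2(a_i)>0$ for $i\ge1$, while $a_0=1$.
The sum is therefore nonzero.

If $k\ge3$ is odd, put $s=v_2(k-1)$ and group the terms in pairs.
The first two pairs are
\[
 a_0+a_1=1-k^2,\qquad
 a_2+a_3=\frac{k^2(k-1)^2\{15-(k-2)^2\}}{90}.
\]
Their valuations are $s+v_2(k+1)$ and $2s$.
One of these equals $s+1$, and the other is at least $s+2$.
For even $i\ge4$, the ratio $a_{i+1}/a_i=-(k-i)^2/\{(i+1)(2i+1)\}$ is a
$2$-adic unit. So
\[
 v_2(a_i+a_{i+1})\ge v_2(a_i)+1\ge s+v_2(k-3)+1\ge s+2.
\]
Exactly one pair has the least valuation, and the sum is again nonzero. \qed

\end{document}
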